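\documentclass[12pt,reqno]{amsart}

\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{\mathbf{d}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\indc}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A Short Proof of Generalized Front Propagation]{A Short Proof of
Generalized Front Propagation for Spatial Stochastic Population Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

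\begin{abstract}
We give a short proof of the theorem of Hughes and Lin that bistable population
models with an approximate branching dual converge to generalized mean curvature
flow, globally in time. Conditioning on the first branching event bounds the
voting probability by the solution of a forced Allen--Cahn equation. One explicit
barrier then gives both the formation of the interface and its motion through
singularities. The original statement needs a non-degeneracy condition on the
initial data, as we show by an example. We prove the theorem under a condition
which is also necessary, and which is automatic for continuous or finitely-valued
data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Ideas and Informal Discussion of the Result}
Consider a spatial population whose local density has two stable values $a<b$,
separated by an unstable value $\mu$. After rescaling by a small parameter $\eps$,
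its expected density $\E^\eps_p[w^\eps_t(x)]$, started from a profile $p$, should
be close to $a$ in one region and close to $b$ in another. When neither phase is
favoured, the boundary between the regions should move by mean curvature flow
(MCF).

Hughes and Lin \cite[Theorem 2.6]{HL} established this for all times, for models
whose expected density is approximated by the outcome of a vote on a branching
process. Their conclusion is that
\begin{equation}\label{e.conv}
\lim_{\eps\to0}\E^\eps_p[w^\eps_t(x)]=
\begin{cases}
a&\text{locally uniformly in }\{t>0,\ u(t,x)<0\},\\
b&\text{locally uniformly in }\{t>0,\ u(t,x)>0\},
\end{cases}
\end{equation}
where $u$ solves the level-set equation for MCF. We give a new proof, based on two
observations.

First, during the lifetime of one individual, the dual differs from branching
Brownian motion so little that the effect on the vote is $o(\eps^2)$. A constant
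forcing term in the Allen--Cahn equation contributes $\eps^2$ over the same
lifetime. The solution of the forced equation therefore dominates the voting
probability at all times, and no estimate on the whole tree is needed.

Second, this solution can be compared directly with a sublevel set of the
level-set equation, however singular that set is. We bound its value at $x$ by a
function of $|x-y|$, where $y$ ranges over the set. At a point where the bound
fails by the most, moving $x$ and $y$ together controls the tangential second
derivatives, and moving $x$ alone controls the normal one.

One correction to the statement is needed. In \cite{HL}, only the sign of $p-\mu$
is prescribed. A discontinuous $p$ can then be extremely close to $\mu$ at every
site that the dual visits, and \eqref{e.conv} can fail (Section~\ref{s.example}).
It is enough that $p$ be locally bounded away from $\mu$ off the initial
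interface. We also give a necessary and sufficient condition for arbitrary Borel
$p$, so our proof covers every case in which the statement in \cite{HL} is true.
We assume no regularity or boundedness of the interface, and we allow it to
fatten.

\subsection{Related Literature and Comparison with Earlier Proofs}
Voting on a branching dual was introduced in this context by Etheridge, Freeman,
and Penington \cite{EFP}, and extended by Huang and Durrett \cite{HD}. Both papers
treat smooth flows. Hughes and Lin pass through singularities by checking the four
conditions of Barles and Souganidis \cite{BS}. Their verification uses bounds on
the height of the tree and on the displacement of all its leaves, the regularity
of signed distance functions, a coupling with one-dimensional branching Brownian
motion, the width and slope estimates of \cite{HD} for that process, and an
induction in time. We use none of these, nor the theorem of \cite{BS}. In exchange
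we use the standing wave, which \cite{HL} avoids by design. Under the hypotheses
of their theorem, it is obtained by one quadrature.

The analytic ideas have classical sources. Evans, Soner, and Souganidis \cite{ESS}
proved convergence of the Allen--Cahn equation to generalized MCF by composing the
standing wave with a truncated distance to the flow. Our maximum principle
argument is a two-point form of their translation argument for that distance. The
time-dependent shifts in our barrier, and inequality \eqref{e.FM}, are due to Fife
and McLeod \cite{FM}; related barriers appear in \cite{Chen,ADM}.
Lemma~\ref{l.set} is a standard property of geometric equations; compare
\cite{BSS}. We prove all of these in the forms we need.

The comparison of particle systems with reaction-diffusion equations is also well
established; see Katsoulakis and Souganidis \cite{KS} for generalized MCF, and
Cox, Durrett, and Perkins \cite{CDP} for an approach through branching duals. For
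exact Brownian motion, the voting probability itself solves such an equation
\cite{EFP,AHR}. What we add is the one-step comparison of
Proposition~\ref{p.compare}, and the reduction of the rest of the proof to a
single barrier. We quote only the solvability of the semilinear heat equation and
three basic properties of the level-set equation. No sharp-interface limit is
quoted.

\subsection{Outline of the Paper}
Section~\ref{s.prelim} contains the hypotheses, the theorem, and the two
propositions on which it rests. The first proposition is proved in
Section~\ref{s.compare}. The second is proved in Section~\ref{s.barrier}, which
ends with the proof of the theorem. Section~\ref{s.example} gives the
counterexample, and is not used elsewhere.

\section{Preliminaries and Statement of the Main Result}\label{s.prelim}

\subsection{Spatial Stochastic Models and Their Duals}
Fix $\gamma>0$ and an integer $N_0$, and write
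\[
\lambda:=\gamma\eps^{-2}.
\]
For each $\eps>0$, the dual is a branching process on $\Rd$. Individuals move
independently according to a Hunt process $Y$, whose law may depend on $\eps$. At
rate $\lambda$, an individual at $y$ is replaced by $N_0$ children at
$y+\xi_1,\dots,y+\xi_{N_0}$, where $(\xi_i)$ is drawn from a probability kernel
$\nu^\eps_y$. We assume that there are $k>1$ and $\bar C,\bar c,\eta>0$ such that
the following hold for all small $\eps$.
\begin{itemize}
\item[(A1)] For each $x$, the process $Y$ started at $x$ has a coupling with a
standard Brownian motion $W$ started at $x$ such that
\[
P_x\big[|Y_s-W_s|>\eps^{k+2}\big]\le\bar Ce^{-\bar c\eps^{-\eta}}
\quad\text{for }0<s\le\eps^2|\log\eps|^2.
\]
\item[(A2)] For each $y$,
$\ \nu^\eps_y\big[\max_i|\xi_i|>\eps^{k+2}\big]\le\bar Ce^{-\bar c\eps^{-\eta}}$.
\end{itemize}

\subsection{The Voting Algorithm and Its $g$-function}
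Fix a rule $\Psi:\{0,1\}^{N_0}\to[0,1]$ and a Borel function $p:\Rd\to[0,1]$.
Start the dual from one individual at $x$ and run it for time $t$. Each leaf of
the resulting tree independently votes $1$ with probability $p(y)$, where $y$ is
its position, and otherwise votes $0$. A parent whose children vote
$v_1,\dots,v_{N_0}$ votes $1$ with probability $\Psi(v_1,\dots,v_{N_0})$. Let
$u^\eps(t,x)$ be the probability that the root votes $1$, so that
$u^\eps(0,\cdot)=p$.

The population model $w^\eps$ enters only through the approximate duality
\begin{equation}\tag{AD}\label{e.AD}
\E^\eps_p[w^\eps_t(x)]-u^\eps(t,x)\to0
\quad\text{locally uniformly in }(0,\infty)\times\Rd.
\end{equation}

Let $g(r_1,\dots,r_{N_0})$ be the mean of $\Psi$ when its inputs are independent
Bernoulli$(r_i)$ variables, and let $g(r):=g(r,\dots,r)$. These are polynomials.
We assume the following.
\begin{itemize}
\item[(G0)] $g$ is nondecreasing in each variable.
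\item[(G1)] There are $0\le a<b\le1$ such that the fixed points of $g$ in $[a,b]$
are exactly $a$, $\mu:=(a+b)/2$, and $b$.
\item[(G2)] $g(\mu+r)+g(\mu-r)=2\mu$ for $0<r<\mu-a$.
\item[(G3)] $g'(a)=g'(b)<1$.
\end{itemize}

\begin{remark}
These are the hypotheses of \cite{HL}, without some further conditions on $g$ that
we do not need, and with sign misprints corrected in (A1), (A2), (G2), and the
formula for $\mu$. In particular, the exponent in (A1) and (A2) is printed there
as $\eps^{\eta}$. That would make the bounds vacuous, and the proofs in \cite{HL}
use them as written here.
\end{remark}

From now on, $p$ takes values in $[a,b]$. Given the tree and the positions of its
leaves, the probability that the root votes $1$ is computed by applying $g$ at
each vertex. By (G0) and (G1), it follows that $a\le u^\eps\le b$.

Let $\tau$ be the first branch time. It is exponential with rate $\lambda$ and
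independent of the motion $Y$ of the root. For $s,t\ge0$, we have
\begin{multline}\label{e.renewal}
u^\eps(s+t,x)=E_x\Big[g\Big(\big(u^\eps(s+t-\tau,Y_\tau+\xi_i)\big)_{i\le N_0}\Big)
\indc_{\{\tau\le t\}}\\
+u^\eps(s,Y_t)\indc_{\{\tau>t\}}\Big].
\end{multline}
Indeed, if $\tau\le t$, the children start independent copies of the process, so
their votes are conditionally independent. If $\tau>t$, the process starts afresh
from $Y_t$ with time $s$ remaining.

\subsection{Generalized MCF and the Level-Set Equation}
The level-set equation for MCF \cite{CGG,ES} is
\begin{equation}\label{e.level}
\partial_tu=\frac12\Big(\Delta u-\frac{Du\cdot D^2u\,Du}{|Du|^2}\Big)
\quad\text{in }(0,\infty)\times\Rd.
\end{equation}
A lower semicontinuous function $U$ on $[0,\infty)\times\Rd$ is a (viscosity)
\emph{supersolution} if, whenever $\phi$ is $C^{1,2}$ and $\phi-U$ has a local
maximum at a point with $t>0$, there is a unit vector $\omega$ such that, at that
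point,
\begin{equation}\label{e.visc}
D\phi=|D\phi|\,\omega\qquad\text{and}\qquad
\partial_t\phi\ge\tfrac12\big(\Delta\phi-\omega\cdot D^2\phi\,\omega\big).
\end{equation}
This includes the usual convention for $D\phi=0$. We call $U$ a \emph{subsolution}
if $-U$ is a supersolution, and a \emph{solution} if it is both. We use three
standard facts. Linear growth refers to $x$, and is locally uniform in $t$.
\begin{itemize}
\item[(L1)] For Lipschitz $u_0$, there is a unique solution $u$ of at most linear
growth with $u(0,\cdot)=u_0$. Every subsolution $v$ of at most linear growth with
$v(0,\cdot)\le u_0$ satisfies $v\le u$. See \cite{GGIS} and \cite[Section 2]{AS}.
\item[(L2)] A locally bounded decreasing limit of subsolutions is a subsolution.
See \cite[Section 6]{CIL}.
\item[(L3)] A continuous nondecreasing function of a supersolution is a
supersolution. See \cite[Section 5]{CGG}.
\end{itemize}

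\subsection{Statement of the Main Result}

\begin{definition}\label{d.interface}
A Borel function $p:\Rd\to[a,b]$ \emph{defines the interface} $\Gamma_0$ if
$\Theta_0:=\{p<\mu\}$ is open and non-empty, $\{p>\mu\}$ equals
$\Rd\setminus\overline{\Theta_0}$ and is non-empty, and
$\Gamma_0=\partial\Theta_0$.
\end{definition}

Let $d_0$ be the signed distance to $\Gamma_0$, negative in $\Theta_0$. It is
Lipschitz and has the same sign as $p-\mu$. From now on, $u$ is the solution of
\eqref{e.level} with $u(0,\cdot)=d_0$. In the terminology of \cite{HL},
\eqref{e.conv} is convergence to $(a,b)$-generalized MCF started from $\Gamma_0$.

\begin{theorem}\label{t.main}
Assume \eqref{e.AD}, \textup{(A1)--(A2)}, and \textup{(G0)--(G3)}, and let $p$
define the interface $\Gamma_0$. If $|p-\mu|$ is bounded away from zero on each
compact subset of $\Rd\setminus\Gamma_0$, then \eqref{e.conv} holds.

More generally, for any $p$ defining $\Gamma_0$, the convergence \eqref{e.conv}
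holds if and only if the following condition does.
\begin{itemize}
\item[\textup{(I)}] For each compact $S\subseteq\Rd\setminus\Gamma_0$, there are
$\theta>0$ and times $t_\eps\ge0$ with $t_\eps\to0$ such that, for small $\eps$,
\[
u^\eps(t_\eps,\cdot)\le\mu-\theta\ \text{ on }S\cap\Theta_0,\qquad
u^\eps(t_\eps,\cdot)\ge\mu+\theta\ \text{ on }S\setminus\Theta_0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The first assertion is the case $t_\eps=0$ of the second. It applies whenever $p$
is continuous off $\Gamma_0$ or takes finitely many values. The proof in \cite{HL}
also needs the two phases to form in the right places initially; this is asserted
without proof in \cite[Remark 8.3]{HL}.
\end{remark}

\subsection{Strategy of the Proof: a Forced Allen--Cahn Equation}
Let $G$ equal $g$ on $[a,b]$, $a$ on $(-\infty,a]$, and $b$ on $[b,\infty)$. Then
$G$ is Lipschitz and nondecreasing. Put $f(r):=G(r)-r$. Given a Lipschitz function
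$\bar p:\Rd\to[a,b]$, let $z^\eps$ be the bounded solution of
\begin{equation}\label{e.AC}
\partial_tz^\eps-\tfrac12\Delta z^\eps=\lambda f(z^\eps)+\gamma,
\qquad z^\eps(0,\cdot)=\bar p+\eps^2.
\end{equation}
Since $f$ is globally Lipschitz, $z^\eps$ exists for all time, is continuous up to
$t=0$, is $C^{1,2}$ for $t>0$, and satisfies Duhamel's formula. This is Picard
iteration together with linear parabolic regularity \cite[Chapter 1]{Fr}.

The theorem follows from two bounds. The first involves no geometry, and the
second no probability.

\begin{proposition}\label{p.compare}
For all small $\eps$ and every $s\ge0$, if $u^\eps(s,\cdot)\le\bar p$, then
$u^\eps(s+t,x)\le z^\eps(t,x)$ for all $t\ge0$ and $x\in\Rd$.
\end{proposition}

\begin{proposition}\label{p.barrier}
Let $U$ be a continuous supersolution of \eqref{e.level} such that
$K:=\{U\le0\}\subseteq[0,\infty)\times\Rd$ is compact. Suppose that $\bar p<\mu$
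on $K_0:=\{U(0,\cdot)\le0\}$. Then there are $c,C>0$ such that, for all small
$\eps$,
\[
z^\eps(t,x)\le a+e^{-c\lambda t}+C\eps^2\quad\text{for all }(t,x)\in K.
\]
\end{proposition}

Throughout, constants do not depend on $\eps$, and $C$ may change from line to
line. We write $z$ for $z^\eps$.

\section{Comparison of the Dual with the Forced Equation}\label{s.compare}

\begin{proof}[Proof of Proposition~\ref{p.compare}]
The right side of \eqref{e.AC} equals $\lambda(G(z)+\eps^2-z)$, so Duhamel's
formula reads
\begin{equation}\label{e.duhamel}
z(t,x)=\eps^2+E_x\big[G\big(z(t-\tau,W_\tau)\big)\indc_{\{\tau\le t\}}
+\bar p(W_t)\indc_{\{\tau>t\}}\big].
\end{equation}
In particular,
\begin{equation}\label{e.zbound}
z\le b+\eps^2.
\end{equation}
The heat semigroup at time $r$ maps functions bounded by $1$ to functions with
Lipschitz constant at most $r^{-1/2}$. Since $E[\tau^{-1/2}]=\sqrt{\pi\lambda}$,
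formula \eqref{e.duhamel} also gives
\begin{equation}\label{e.lip}
\Lip\big(z(t,\cdot)\big)\le\sqrt{\pi\lambda}+\Lip(\bar p)\le C/\eps
\quad\text{for all }t\ge0.
\end{equation}

For bounded measurable $v$, define
\[
\mathcal Tv(t,x):=E_x\Big[G\Big(\max_iv(t-\tau,Y_\tau+\xi_i)\Big)
\indc_{\{\tau\le t\}}+\bar p(Y_t)\indc_{\{\tau>t\}}\Big].
\]
Couple $Y$ and $W$ as in (A1), with $\tau$ independent of the pair. We have
$P[\tau>\eps^2|\log\eps|^2]=e^{-\gamma|\log\eps|^2}$. Hence, by (A1) and (A2),
\[
|Y_{\tau\wedge t}-W_{\tau\wedge t}|\le\eps^{k+2}
\quad\text{and}\quad\max_i|\xi_i|\le\eps^{k+2}
\]
outside an event of probability $o(\eps^2)$, uniformly in $(t,x)$. When these
bounds hold, \eqref{e.lip} shows that the integrands in $\mathcal Tz$ and in
\eqref{e.duhamel} differ by at most $C\eps^{k+1}$. Both integrands always lie in
$[0,1]$. As $k>1$, we obtain, for small $\eps$,
\[
\mathcal Tz\le z-\eps^2+C\eps^{k+1}+o(\eps^2)\le z.
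\]

Now let $v(t,x):=u^\eps(s+t,x)$. By \eqref{e.renewal}, (G0), and the assumption
$u^\eps(s,\cdot)\le\bar p$, we have $v\le\mathcal Tv$. Thus
$v-z\le\mathcal Tv-\mathcal Tz$. Since $G$ is nondecreasing and Lipschitz, the
bounded function $M(t):=\sup_{[0,t]\times\Rd}(v-z)^+$ satisfies
\[
M(t)\le\lambda\Lip(G)\int_0^tM(r)\,dr.
\]
Gronwall's inequality gives $M\equiv0$.
\end{proof}

\section{A Barrier for the Forced Equation}\label{s.barrier}
The proof of Proposition~\ref{p.barrier} uses one lemma about the set $K$ and one
about the function $f$.

\subsection{Sublevel sets of supersolutions}

\begin{lemma}\label{l.set}
Let $U$ be a continuous supersolution of \eqref{e.level}, and let $K=\{U\le0\}$.
Suppose that $\phi$ is $C^{1,2}$ near $(t_0,y_0)\in K$, where $t_0>0$, and that
the restriction of $\phi$ to $K$ has a local maximum there. Then \eqref{e.visc}
holds at $(t_0,y_0)$ for some unit vector $\omega$.
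\end{lemma}

\begin{proof}
Subtracting $|t-t_0|^2+|y-y_0|^4$ from $\phi$, we may assume that the maximum is
strict on $K\cap B$, for a small closed ball $B$ centered at $(t_0,y_0)$. Let
$P_j$ maximize $\phi-jU^+$ over $B$. Since
$\phi(P_j)-jU^+(P_j)\ge\phi(t_0,y_0)$, each limit point $P$ of $(P_j)$ lies in $K$
and satisfies $\phi(P)\ge\phi(t_0,y_0)$. Hence $P_j\to(t_0,y_0)$. By (L3), $jU^+$
is a supersolution, so for large $j$, \eqref{e.visc} holds at $P_j$ with some unit
vector $\omega_j$. Pass to a subsequence along which $\omega_j$ converges.
\end{proof}

\subsection{The standing wave in one dimension}

\begin{lemma}\label{l.wave}
There is a smooth $q:\R\to(a,b)$ with $q'>0$ and
\begin{equation}\label{e.wave}
\tfrac12q''+\gamma f(q)=0,
\end{equation}
such that $(q,q',q'')$ tends exponentially fast to $(a,0,0)$ at $-\infty$ and to
$(b,0,0)$ at $+\infty$. For each $m_0\in(0,\mu-a)$, there are $A>0$ and
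$c\in(0,1]$ such that
\begin{equation}\label{e.FM}
f(q+m)-f(q)\le m\,(Aq'-c)\quad\text{on $\R$, for all }m\in[0,m_0].
\end{equation}
\end{lemma}

\begin{proof}
By (G1) and (G3), $f<0$ on $(a,\mu)$, $f>0$ on $(\mu,b)$, and $f'(a+)$ and
$f'(b-)$ are negative. By (G2), $\int_a^bf=0$. Hence
\[
H(r):=\Big(-4\gamma\int_a^rf\Big)^{1/2}
\]
is smooth on $(a,b)$ and comparable there to $(r-a)(b-r)$. The solution of
$q'=H(q)$ with $q(0)=\mu$ therefore satisfies \eqref{e.wave} and has the stated
behaviour at $\pm\infty$.

Write $f(r+m)-f(r)=mR(r,m)$, where $R(r,m):=\int_0^1f'(r+\sigma m)\,d\sigma$. The
function $R$ is continuous on $[a,\mu]\times[0,m_0]$. It is negative when $r=a$,
because $f'(a+)<0$ and $f(a+m)<0$ for $0<m\le m_0$. For $r$ near $b$, the
derivative $f'$ is bounded above by a negative constant on $[r,b)$, and it equals
$-1$ on $(b,\infty)$. So there are $c\in(0,1]$ and a compact interval
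$J\subset(a,b)$ such that $R(r,m)\le-c$ for $r\in(a,b)\setminus J$ and
$m\in[0,m_0]$. For $r\in J$, we have $R(r,m)\le\Lip(f)\le AH(r)-c$ if $A$ is
large. Taking $r=q$ gives \eqref{e.FM}.
\end{proof}

\subsection{Formation and propagation of the interface}

\begin{proof}[Proof of Proposition~\ref{p.barrier}]
Choose $T$ with $K\subseteq[0,T]\times\Rd$. Since $\bar p$ is continuous and $K_0$
is compact, there are $\ell>0$ and $m_0\in(0,\mu-a)$ such that, for small $\eps$,
\begin{equation}\label{e.init}
z(0,x)\le a+m_0\quad\text{whenever $|x-y|\le3\ell$ for some $y\in K_0$.}
\end{equation}
Take $q$, $A$, and $c$ from Lemma~\ref{l.wave}.

\smallskip
\emph{Step 1: the barrier.} Define
\[
m(t):=m_0e^{-c\lambda t}+\frac{2\eps^2}{c}\big(1-e^{-c\lambda t}\big),
\qquad\zeta(t):=A\lambda\int_0^tm(s)\,ds.
\]
Then $m'=2\gamma-c\lambda m$, and $2\eps^2\le m\le m_0$ for small $\eps$. Also,
$0\le\zeta\le A(m_0+2\gamma T)/c$ on $[0,T]$, a bound independent of $\eps$. Fix a
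smooth nondecreasing function $\chi$ on $[0,\infty)$ which is constant near $0$
and satisfies $\chi(r)=r$ for $r\ge\ell$. Our barrier is
\[
\Phi(t,r):=q\Big(\frac{\chi(r)-2\ell}{\eps}+\zeta(t)\Big)+m(t).
\]
In the rest of this step, $q$ and its derivatives are evaluated at the argument
above, and $t\le T$. By \eqref{e.FM},
\[
\partial_t\Phi=\lambda m\,(Aq'-c)+2\gamma\ge\lambda f(\Phi)-\lambda f(q)+2\gamma.
\]
For $r\ge\ell$, we have $\partial_r^2\Phi=\eps^{-2}q''$. For $r<\ell$, the
argument of $q$ is at most $C-\ell/\eps$, so $\partial_r^2\Phi$ and $\eps^{-2}q''$
are both exponentially small. Thus \eqref{e.wave} gives
$-\frac12\partial_r^2\Phi=\lambda f(q)+o(1)$, uniformly. Adding, we find that for
small $\eps$,
\begin{equation}\label{e.strict}
\partial_t\Phi-\tfrac12\partial_r^2\Phi>\lambda f(\Phi)+\gamma
\quad\text{on }[0,T]\times[0,\infty).
\end{equation}

\smallskip
\emph{Step 2: the maximum principle.} We claim that, for small $\eps$,
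\begin{equation}\label{e.claim}
z(t,x)<\Phi(t,|x-y|)\quad\text{for all $(t,y)\in K$ and $x\in\Rd$.}
\end{equation}
The proposition follows on taking $x=y$, since
\[
\Phi(t,0)\le q(C-\ell/\eps)+m(t)\le a+e^{-c\lambda t}+C\eps^2.
\]

The inequality in \eqref{e.claim} holds when $|x-y|\ge3\ell$, because then
$\Phi\ge q(\ell/\eps)+2\eps^2>b+\eps^2\ge z$ by \eqref{e.zbound}. It also holds
when $t=0$ and $|x-y|\le3\ell$, by \eqref{e.init} and $\Phi(0,\cdot)>a+m_0$.
Suppose that it fails somewhere, and let $L:=\lambda\Lip(f)$. By compactness, the
function
\[
e^{-Lt}\big(z(t,x)-\Phi(t,|x-y|)\big),\qquad(t,y)\in K,\ x\in\Rd,
\]
attains its maximum $\kappa\ge0$ at a point $(t_0,x_0,y_0)$ with $t_0>0$. Put
$h:=x_0-y_0$. Below, $z$ and its derivatives are evaluated at $(t_0,x_0)$, and
$\Phi$ and its derivatives at $(t_0,|h|)$, unless arguments are shown.

First move $x$ and $y$ together. The function
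\[
\phi(t,y):=z(t,y+h)-\Phi(t,|h|)-\kappa e^{Lt}
\]
is nonpositive on $K$ and vanishes at $(t_0,y_0)$. By Lemma~\ref{l.set}, there is
a unit vector $\omega$ with $Dz=|Dz|\,\omega$ and
\begin{equation}\label{e.tangential}
\partial_tz-\partial_t\Phi-L(z-\Phi)
\ge\tfrac12\big(\Delta z-\omega\cdot D^2z\,\omega\big).
\end{equation}

Next move $x$ alone. The function $x\mapsto z(t_0,x)-\Phi(t_0,|x-y_0|)$ is $C^2$
and has a maximum at $x_0$. This implies that
\begin{equation}\label{e.normal}
\omega\cdot D^2z\,\omega\le\partial_r^2\Phi.
\end{equation}
Indeed, if $\partial_r\Phi>0$, then $h\ne0$ and $Dz=(\partial_r\Phi)\,h/|h|$. So
$\omega=h/|h|$, and \eqref{e.normal} is the second derivative test in that
direction. If $\partial_r\Phi=0$, then also $\partial_r^2\Phi=0$, because
$\Phi(t_0,\cdot)$ is nondecreasing and constant near $0$. The Hessian of
$\Phi(t_0,|\cdot-y_0|)$ then vanishes at $x_0$, so $D^2z\le0$, which again gives
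\eqref{e.normal}.

Combining \eqref{e.tangential}, \eqref{e.normal}, and \eqref{e.AC}, and using
$z\ge\Phi$, we obtain
\[
\partial_t\Phi-\tfrac12\partial_r^2\Phi
\le\lambda f(z)+\gamma-L(z-\Phi)\le\lambda f(\Phi)+\gamma.
\]
This contradicts \eqref{e.strict}, and so proves \eqref{e.claim}.
\end{proof}

\subsection{Remainder of the proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Assume (I). Let $D$ be a compact subset of the open set $\{t>0,\ u<0\}$, and let
$D'$ be a compact neighbourhood of $D$ inside that set.

We first enclose $D'$ in a compact sublevel set. Let $u_n$ solve \eqref{e.level}
with initial value $\max(d_0(x),|x|-n)$. By (L1), the $u_n$ decrease and satisfy
$u_n\ge u$. By (L2), their limit is a subsolution with initial value $d_0$, so by
(L1) it equals $u$. Affine functions of $x$ solve \eqref{e.level}, so (L1) also
gives $u_n(t,x)\ge|x|-n$. Therefore
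\[
U_n:=u_n+\frac{1+t}{n}
\]
is a continuous supersolution, $\{U_n\le0\}$ is compact, and the open sets
$\{U_n<0\}$ increase to $\{u<0\}$. Fix $n$ such that $K:=\{U_n\le0\}$ contains
$D'$. Its initial slice $K_0$ lies in $\{d_0\le-1/n\}\subseteq\Theta_0$.

Let $S\subseteq\Theta_0$ be a compact neighbourhood of $K_0$, and take $t_\eps$
and $\theta\le\mu-a$ from (I). Choose a Lipschitz function
$\bar p:\Rd\to[\mu-\theta,b]$ which equals $\mu-\theta$ on $K_0$ and $b$ outside
$S$. For small $\eps$, we have $u^\eps(t_\eps,\cdot)\le\bar p$, and
$(t-t_\eps,x)\in D'$ for all $(t,x)\in D$. Time is bounded away from zero on $D'$,
so Propositions~\ref{p.compare} and~\ref{p.barrier} give
\begin{equation}\label{e.rate}
a\le u^\eps(t,x)\le z^\eps(t-t_\eps,x)\le a+C\eps^2
\quad\text{for all }(t,x)\in D.
\end{equation}
With \eqref{e.AD}, this is the first line of \eqref{e.conv}.

For the second line, exchange the votes $0$ and $1$. This replaces $u^\eps$, $p$,
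$g(r)$, and $(a,\mu,b)$ by $1-u^\eps$, $1-p$, $1-g(1-r)$, and $(1-b,1-\mu,1-a)$,
and it preserves (G0)--(G3). We used only that $d_0$ is Lipschitz and has the sign
of $p-\mu$. So the same argument applies with $-d_0$, $-u$, and $\{p>\mu\}$ in
place of $d_0$, $u$, and $\Theta_0$.

Conversely, assume \eqref{e.conv}, and let $S\subseteq\Rd\setminus\Gamma_0$ be
compact. For all large $j$, the function $u(1/j,\cdot)$ has the same strict sign
as $d_0$ on $S$, by continuity. By \eqref{e.conv} and \eqref{e.AD}, the
inequalities in (I) hold at time $1/j$, with $\theta=(\mu-a)/2$, for all $\eps$
below some $\eps_j$. We may take $\eps_j$ strictly decreasing to $0$. Setting
$t_\eps:=1/j$ for $\eps_{j+1}\le\eps<\eps_j$ gives (I).
\end{proof}

\begin{remark}
By \eqref{e.rate}, the voting probability converges at rate $O(\eps^2)$ on compact
subsets of each phase. The proof used (G2) only through $\int_a^bf=0$, and it
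needed the probabilities in (A1) and (A2) only to be $o(\eps^2)$.
\end{remark}

\section{An Example in Which the Interface Does Not Form}\label{s.example}

\begin{proposition}
There are a model satisfying \eqref{e.AD}, \textup{(A1)--(A2)}, and
\textup{(G0)--(G3)}, and a function $p$ defining an interface, for which
\eqref{e.conv} fails.
\end{proposition}

\begin{proof}
Take $\gamma=1$, $N_0=3$, $\xi_i=0$, and majority voting. Then $g(r)=3r^2-2r^3$
and $(a,\mu,b)=(0,\frac12,1)$, as in \cite[Section 6.1]{HL}. As there, take
$w^\eps_t(x):=u^\eps(t,x)$, so that \eqref{e.AD} holds. Let the coordinates of $Y$
be independent symmetric random walks, each making jumps $\pm\delta$ at total rate
$\delta^{-2}$, where $\delta:=e^{-1/\eps}$.

We check (A1) in each coordinate by Skorokhod embedding. Let $T_j$ be the
successive times at which a Brownian motion $B$ has moved by $\delta$, with
$T_0=0$, and let $N$ be an independent Poisson process of rate $\delta^{-2}$. Then
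$s\mapsto B(T_{N_s})$ is the required walk. Since $E[T_1]=\delta^2$ and
$E[T_1^2]=5\delta^4/3$, we have
\[
E\big[|B(T_{N_s})-B(s)|^2\big]=E\big[|T_{N_s}-s|\big]
\le\operatorname{Var}(T_{N_s})^{1/2}=\delta\sqrt{5s/3}.
\]
Chebyshev's inequality gives (A1), with $\eta=1$ and any $k>1$.

Choose points $x_n\to0$ such that the lattices
$\Lambda_n:=x_n+e^{-n}\mathbb Z^{\mathbf d}$, $n\ge1$, are pairwise disjoint. This
is possible because each successive choice has to avoid only countably many
points. Let $\Theta_0$ be an open half-space containing $0$. Set $p=\frac12$ on
its boundary and $p=1$ outside its closure. Inside $\Theta_0$, set
$p=\frac12-e^{-n^3}$ on $\Lambda_n$, and $p=0$ off the lattices. Then $p$ defines
the interface $\partial\Theta_0$. Since $d_0$ is affine, $u(t,\cdot)=d_0$ for all
$t$. So \eqref{e.conv} would imply $u^{1/n}(1,x_n)\to0$.

For $\eps=1/n$, however, the dual started at $x_n$ stays in $\Lambda_n$, where
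$p\ge\frac12-e^{-n^3}$. Couple the leaf votes with independent fair coins, so that
each vote is smaller than its coin with probability at most $e^{-n^3}$. With the
coins as inputs, the root votes $1$ with probability $\frac12$. The expected
number of leaves at time $1$ is $e^{2n^2}$. By monotonicity and a union bound,
\[
u^{1/n}(1,x_n)\ge\tfrac12-e^{2n^2-n^3}\longrightarrow\tfrac12.\qedhere
\]
\end{proof}

\end{document}
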